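\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\OUT}[1]{\mathrm{OUT}_{#1}}
\newcommand{\OUTb}[1]{\mathrm{OUT}^{\bot}_{#1}}
\newcommand{\SC}[1]{\mathcal{SC}^{\bot}_{#1}}
\newcommand{\In}{\mathit{In}}
\newcommand{\out}{\mathit{out}}

\title{A Short Completeness Proof for the Sequent Calculi\\ of Input/Output Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Input/Output (I/O) logics describe how conditional norms or causal rules follow from one another. Ciabattoni and Rozplokhas gave sequent calculi for the four causal I/O logics and proved them sound and complete. We give a short proof of this theorem that treats the four logics at once. A single induction on the number of pairs replaces the characterization lemmas and the admissibility of cut, and also establishes the possible worlds semantics. The link between causal and original I/O logics is then obtained by a direct transformation of arbitrary derivations. The complexity bounds and modal embeddings for all eight logics follow.
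\end{abstract}

\section{Introduction}

Input/Output (I/O) logics were introduced by Makinson and van der Torre~\cite{MT} as a theory of conditional norms. Their objects are pairs $(A,X)$ of boolean formulae, read as ``given $A$, it ought to be that $X$''. The four basic systems $\OUT1$--$\OUT4$ differ in whether they allow reasoning by cases and the reuse of outputs as inputs. Bochman~\cite{B03,B04} read pairs as causal rules and added the axiom $(\bot,\bot)$, which gives the causal logics $\OUTb1$--$\OUTb4$.

The rules that define these logics give little guidance for finding derivations. Lellmann~\cite{L} provided calculi suited to proof search for several I/O logics without reasoning by cases, and Sun and Robaldo~\cite{SR} proved co-NP-completeness for $\OUT1$, $\OUT2$ and $\OUT4$. Ciabattoni and Rozplokhas~\cite{CR} then introduced calculi $\SC1$--$\SC4$ for all four causal logics. Their main theorem says that $\SC k$ is sound and complete for $\OUTb k$ \cite[Th.~1--3]{CR}, and the other results of their paper rest on it. More recently, Steen~\cite{S25,S26} has computed finite bases of output sets from the operational semantics and verified the construction in Isabelle/HOL, and van Berkel and Sabatini~\cite{BS} have developed proof search for argument calculi based on I/O logics. We know of no proof of the main theorem of~\cite{CR} other than the original one.

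That proof establishes completeness through nine lemmas. Four characterize derivability by conditions on all partitions of the given pairs, one is an inversion lemma, one compares two of the calculi, and three prove weakening, contraction and cut admissible. Each rule of each logic is then simulated in the corresponding calculus. The semantics is extracted from the partition conditions afterwards.

In this paper we bring in the models first and use none of those nine lemmas. The key observation is that a suitable countermodel for a premise of an elimination rule is, unchanged, a countermodel for its conclusion. This gives:
\begin{itemize}
\item one proof of the main theorem for all four calculi, which also proves the semantics adequate (Sec.~\ref{sec:calculi});
\item a direct proof of the link between causal and original logics, which removes the axiom $(\bot,\bot)$ from an \emph{arbitrary} derivation, a task left open in \cite[Remark~4]{CR} (Sec.~\ref{sec:link});
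\item as consequences, the semantics of the original logics, the reduction to SAT, co-NP-completeness and the modal embeddings (Sec.~\ref{sec:applications}).
\end{itemize}

The calculi, the models, the encodings and the statements of the theorems are those of~\cite{CR}, and we follow that paper in the soundness argument (Lemma~\ref{lem:sound}) and in Sec.~\ref{sec:applications}. Reading a countermodel off a failed proof search is a classical method, associated with Sch\"utte~\cite{Sch}; see Negri~\cite{N} for non-classical logics. Our contribution is its application to these calculi (Lemma~\ref{lem:counter}) and the transformation in Lemma~\ref{lem:bot}.

\section{Preliminaries}

Formulae are those of classical propositional logic, with $\top$ and $\bot$, and $\models$ is classical entailment. A \emph{world} is a boolean valuation. For a set $W$ of worlds, $W\models A$ means that $A$ is true in every world of $W$. The I/O logics are built from the axioms $(\top,\top)$, called (TOP), and $(\bot,\bot)$, called (BOT), and from the rules
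\[
\frac{(A,X)}{(A,Y)}\;\text{(WO), if } X\models Y
\qquad\qquad
\frac{(A,X)}{(B,X)}\;\text{(SI), if } B\models A
\]
\[
\frac{(A,X)\quad(A,Y)}{(A,X\wedge Y)}\;\text{(AND)}
\qquad
\frac{(A,X)\quad(B,X)}{(A\vee B,X)}\;\text{(OR)}
\qquad
\frac{(A,X)\quad(A\wedge X,Y)}{(A,Y)}\;\text{(CT)}
\]

\begin{definition}
The logic $\OUT k$ has (TOP), (WO), (SI) and (AND), together with (OR) if $k=2,4$ and (CT) if $k=3,4$. The logic $\OUTb k$ has (BOT) in addition. We write $G\vdash_k(B,Y)$, respectively $G\vdash^\bot_k(B,Y)$, if $(B,Y)$ is obtained from pairs in $G$ by finitely many uses of the axioms and rules of $\OUT k$, respectively $\OUTb k$.
\end{definition}

Fix $k\in\{1,2,3,4\}$ for the rest of the paper. The collection $G$ is finite except in Remark~\ref{rem:infinite}. The following models, from~\cite{CR}, generalize Bochman's bimodels for $\OUTb2$~\cite{B04}.

\begin{definition}
A \emph{$k$-model} $(\In,\out)$ consists of a set $\In$ of input worlds and an output world $\out$, where $|\In|\le1$ if $k=2,4$. It is \emph{causal} if $\In\neq\emptyset$. Put
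\[
T=\{\out\}\ \text{ if } k=1,2,\qquad\qquad T=\In\cup\{\out\}\ \text{ if } k=3,4.
\]
The model \emph{validates} $(A,X)$ if $\In\models A$ implies $T\models X$. It validates $G$ if it validates every pair in $G$.
\end{definition}

The only external result used in Secs.~\ref{sec:calculi} and~\ref{sec:link} is the soundness and completeness of Gentzen's calculus LK~\cite{G}: a sequent $\Gamma\Rightarrow\Delta$ is derivable in LK iff every world satisfying all of $\Gamma$ satisfies some member of $\Delta$.

\section{Sequent Calculi and Countermodels for Causal I/O Logics}
\label{sec:calculi}

An \emph{I/O sequent} is an expression $G\vdash(B,Y)$, where $G$ is a finite multiset of pairs. The calculus $\SC k$ of~\cite{CR} extends LK by two concluding rules and one elimination rule. The concluding rules are
\[
\frac{B\Rightarrow}{G\vdash(B,Y)}\;\text{(IN)}
\qquad\qquad
\frac{\Rightarrow Y}{G\vdash(B,Y)}\;\text{(OUT)}
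\]
Let $B_X$ stand for $B$ if $k=1,2$, and for $B\wedge X$ if $k=3,4$. The elimination rule $(\mathrm E_k)$ is
\begin{align*}
&\frac{B\Rightarrow A\qquad G\vdash(B_X,\,Y\vee\neg X)}{(A,X),\,G\vdash(B,Y)}
&&\text{if } k=1,3,\\[2mm]
&\frac{G\vdash(B\wedge\neg A,\,Y)\qquad G\vdash(B_X,\,Y\vee\neg X)}{(A,X),\,G\vdash(B,Y)}
&&\text{if } k=2,4.
\end{align*}

We pass from the calculus to the logic, from the logic to the models, and from the models back to the calculus. The first two steps are checks of the rules.

\begin{lemma}\label{lem:sound}
If $G\vdash(B,Y)$ is derivable in $\SC k$, then $G\vdash^\bot_k(B,Y)$.
\end{lemma}
\begin{proof}
By induction on the derivation. For (IN) we have $B\models\bot$, and $(B,Y)$ follows from (BOT) by (SI) and (WO). For (OUT) we have $\top\models Y$, and $(B,Y)$ follows in the same way from (TOP).

Suppose $(\mathrm E_k)$ eliminates $(A,X)$. From this pair, (SI) gives $(B\wedge A,X)$. The induction hypothesis gives $(B_X,Y\vee\neg X)$, and from it we obtain $(B\wedge A,Y\vee\neg X)$: by (SI) if $k=1,2$, and by (SI) followed by (CT) with $(B\wedge A,X)$ if $k=3,4$. Now (AND) and (WO) yield $(B\wedge A,Y)$. If $k=1,3$, the left premise says that $B\models A$, so (SI) gives $(B,Y)$. If $k=2,4$, the induction hypothesis also gives $(B\wedge\neg A,Y)$, and we finish by (OR) and (SI).
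\end{proof}

\begin{lemma}\label{lem:valid}
Let $M$ be a $k$-model validating $G$. If $G\vdash_k(B,Y)$, or if $M$ is causal and $G\vdash^\bot_k(B,Y)$, then $M$ validates $(B,Y)$.
\end{lemma}
\begin{proof}
(TOP) is valid, and (WO), (SI) and (AND) preserve validity, directly by the definition. (BOT) is valid when $\In\ne\emptyset$, since then $\In\not\models\bot$. When (OR) is present we have $|\In|\le1$, so $\In\models A\vee B$ implies $\In\models A$ or $\In\models B$, and either way $T\models X$. When (CT) is present we have $\In\subseteq T$, so $\In\models A$ implies in turn $T\models X$, $\In\models A\wedge X$ and $T\models Y$.
\end{proof}

The third step carries the completeness proof. It asks for $Y$ to fail in the output world itself, not merely somewhere in $T$; this is what lets the induction go through for $k=3,4$.

\begin{lemma}[Countermodel lemma]\label{lem:counter}
If $G\vdash(B,Y)$ is not derivable in $\SC k$, then some causal $k$-model $(\In,\out)$ with $|\In|\le|G|+1$ validates $G$ and satisfies $\In\models B$ and $\out\not\models Y$.
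\end{lemma}
\begin{proof}
By induction on $|G|$, for all $B$ and $Y$. Call a pair $(A,X)$ in $G$ \emph{eliminable} if $k=2,4$ or $B\models A$.

\emph{Case 1: no pair is eliminable.} Neither (IN) nor (OUT) derives the sequent, so some world $w$ satisfies $B$ and some world $\out$ falsifies $Y$. For each $(A,X)$ in $G$ we have $B\not\models A$, so we can choose a world satisfying $B\wedge\neg A$. Let $\In$ consist of these worlds and $w$. Then $\In\models B$, and every pair in $G$ is valid because its input fails somewhere in $\In$. If $k=2,4$, then $G$ is empty, so $|\In|=1$ as required.

\emph{Case 2: $G$ is $(A,X),G'$ with $(A,X)$ eliminable.} Consider the instance of $(\mathrm E_k)$ that eliminates this pair. Its LK premise, if it has one, is derivable. Hence one of its I/O premises $G'\vdash(B',Y')$ is not derivable. Take the model that the induction hypothesis provides for this premise. It validates $G'$, and since $B'\models B$ and $Y\models Y'$, it satisfies $\In\models B$ and $\out\not\models Y$. It also validates $(A,X)$:
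\begin{itemize}
\item If $(B',Y')$ is $(B\wedge\neg A,Y)$, then $\In\models\neg A$. As $\In\ne\emptyset$, we get $\In\not\models A$.
\item If $(B',Y')$ is $(B_X,Y\vee\neg X)$, then $\out\models X$, and for $k=3,4$ also $\In\models X$. Thus $T\models X$.\qedhere
\end{itemize}
\end{proof}

\begin{theorem}[Soundness and completeness; {\cite[Th.~1--3, Prop.~1]{CR}}]\label{th:main}
For each $k\in\{1,2,3,4\}$ the following are equivalent:
\begin{enumerate}
\item[(a)] $G\vdash(B,Y)$ is derivable in $\SC k$;
\item[(b)] $G\vdash^\bot_k(B,Y)$;
\item[(c)] every causal $k$-model validating $G$ validates $(B,Y)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) implies (b) by Lemma~\ref{lem:sound}, and (b) implies (c) by Lemma~\ref{lem:valid}. If (a) fails, the model of Lemma~\ref{lem:counter} refutes (c), because $\out\in T$.
\end{proof}

\begin{remark}
The admissibility of weakening, contraction and cut for I/O sequents is now a consequence of the theorem. Indeed, the relation in (b) is monotone in $G$, ignores repetitions, and is transitive because derivations can be composed.
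\end{remark}

\section{Causal vs.\ Original I/O Logics}
\label{sec:link}

Let $G$ consist of $(A_1,X_1),\dots,(A_n,X_n)$, and put $H=X_1\wedge\dots\wedge X_n$, with $H=\top$ if $n=0$. Without (BOT), the input $\bot$ still yields the output $H$, as was used in~\cite{CR}. We show that adding the disjunct $H$ to every output of a derivation makes (BOT) unnecessary. The sequent calculi play no part in this section.

\begin{lemma}\label{lem:bot}
If $G\vdash^\bot_k(C,Z)$, then $G\vdash_k(C,Z\vee H)$.
\end{lemma}
\begin{proof}
By induction on the derivation. For (TOP) and for pairs in $G$, apply (WO). For (BOT), use (SI) to obtain $(\bot,\top)$ and each $(\bot,X_i)$; then (AND) and (WO) give $(\bot,\bot\vee H)$. A step by (WO), (SI) or (OR) remains a step by the same rule. A step by (AND) becomes (AND) followed by (WO), since $(X\vee H)\wedge(Y\vee H)\models(X\wedge Y)\vee H$.

Suppose (CT) derives $(C,Z)$ from $(C,X)$ and $(C\wedge X,Z)$. If $w\models H$, the causal $k$-model $(\{w\},w)$ validates $G$, and hence $(C,X)$ by Lemma~\ref{lem:valid}. So $C\wedge H\models X$, and therefore
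\[
C\wedge(X\vee H)\models C\wedge X.
\]
The induction hypothesis gives $(C,X\vee H)$ and $(C\wedge X,Z\vee H)$. By (SI), the second pair yields $(C\wedge(X\vee H),Z\vee H)$. Now (CT) gives $(C,Z\vee H)$.
\end{proof}

\begin{theorem}[{\cite[Th.~4]{CR}}]\label{th:link}
$G\vdash_k(B,Y)$ iff $G\vdash^\bot_k(B,Y)$ and $H\models Y$.
\end{theorem}
\begin{proof}
$(\Rightarrow)$ A derivation in $\OUT k$ is one in $\OUTb k$. The $k$-model $(\emptyset,w)$ validates $(A,X)$ iff $w\models X$. So if $w\models H$, this model validates $G$, and $w\models Y$ by Lemma~\ref{lem:valid}.

$(\Leftarrow)$ Lemma~\ref{lem:bot} gives $G\vdash_k(B,Y\vee H)$. Since $Y\vee H\models Y$, (WO) gives $(B,Y)$.
\end{proof}

\begin{remark}
The proof of Lemma~\ref{lem:bot} rewrites any derivation node by node, using at most two steps per node except at the (BOT) leaves, which take $O(n+1)$ steps each. No normal form is needed. The models $(\{w\},w)$ express the familiar reading of pairs as material implications~\cite{MT}.
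\end{remark}

\section{Applications}
\label{sec:applications}

We now recover the semantic, computational and modal results of~\cite{CR} for all eight logics, keeping the notation of Sec.~\ref{sec:link}.

\subsection{Semantics for the Original Logics}

\begin{proposition}[{\cite[Prop.~2]{CR}}]\label{prop:sem}
$G\vdash_k(B,Y)$ iff every $k$-model validating $G$ validates $(B,Y)$.
\end{proposition}
\begin{proof}
The forward direction is Lemma~\ref{lem:valid}. Conversely, the causal models give $G\vdash^\bot_k(B,Y)$ by Theorem~\ref{th:main}, and the models $(\emptyset,w)$ give $H\models Y$. Apply Theorem~\ref{th:link}.
\end{proof}

\subsection{Complexity and Reduction to SAT}

Let $N=1$ if $k=2,4$, and $N=n+1$ if $k=1,3$. For $0\le l\le N$, obtain $A^l$ from $A$ by replacing each variable $x$ with a fresh copy $x^l$. Define
\[
P(A,X)=
\begin{cases}
\bigl(\bigwedge_{l=1}^N A^l\bigr)\to X^0 & \text{if } k=1,2,\\[1mm]
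\bigl(\bigwedge_{l=1}^N A^l\bigr)\to\bigwedge_{l=0}^N X^l & \text{if } k=3,4,
\end{cases}
\qquad
\Phi=\neg P(B,Y)\wedge\bigwedge_{i=1}^n P(A_i,X_i).
\]

\begin{corollary}[{\cite[Cor.~1, Lem.~8--9]{CR}}]
$G\vdash^\bot_k(B,Y)$ iff $\Phi$ is unsatisfiable, and $G\vdash_k(B,Y)$ iff $\Phi\vee(H\wedge\neg Y)$ is unsatisfiable. Both entailment problems are co-NP-complete.
\end{corollary}
\begin{proof}
A valuation of the copied variables amounts to a list $w_0,\dots,w_N$ of worlds. It satisfies $P(A,X)$ iff the causal $k$-model $(\{w_1,\dots,w_N\},w_0)$ validates $(A,X)$. Repetitions are allowed, so every causal $k$-model with at most $N$ input worlds has this form. The first equivalence therefore follows from Theorem~\ref{th:main} and the bound in Lemma~\ref{lem:counter}, and the second from Theorem~\ref{th:link}.

Both formulae are computable in polynomial time, so both problems are in co-NP. For hardness, take $G$ empty and $B=\top$. Then both formulae are unsatisfiable exactly when $Y$ is a tautology.
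\end{proof}

\subsection{Modal Embeddings}

Let $\mathbf L_k$ be $\mathbf K$ if $k=1,3$, and $\mathbf K+\mathbf F$ if $k=2,4$, where $\mathbf F$ is $\Diamond A\to\Box A$. Let $\mathbf L^\bot_k$ add the axiom $\mathbf D$, that is, $\Box A\to\Diamond A$. On Kripke frames, $\mathbf F$ requires every state to have at most one successor, and $\mathbf D$ at least one. We write $\models_{\mathbf L}$ for local consequence over the frames of $\mathbf L$. Translate pairs by
\[
t(A,X)=\Box A\to X\ \text{ if } k=1,2,\qquad\qquad
t(A,X)=\Box A\to(X\wedge\Box X)\ \text{ if } k=3,4.
\]

\begin{theorem}[{\cite[Th.~5]{CR}}]\label{th:modal}
$G\vdash_k(B,Y)$ iff $t(G)\models_{\mathbf L_k}t(B,Y)$, and $G\vdash^\bot_k(B,Y)$ iff $t(G)\models_{\mathbf L^\bot_k}t(B,Y)$.
\end{theorem}
\begin{proof}
Let $s$ be a state of a Kripke model on a frame of $\mathbf L_k$ (respectively $\mathbf L^\bot_k$). Take the valuations at the successors of $s$ as input worlds and the valuation at $s$ as output world. This gives a (causal) $k$-model $M_s$, which validates $(A,X)$ iff $t(A,X)$ holds at $s$.

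Every (causal) $k$-model arises in this way. Take one state for each input world, seeing only itself, and one further state $s$ that carries $\out$ and sees exactly the other states. Thus the two modal consequences coincide with the conditions in Proposition~\ref{prop:sem} and Theorem~\ref{th:main}(c).
\end{proof}

\begin{remark}\label{rem:infinite}
Neither Lemma~\ref{lem:valid} nor the correspondence $s\mapsto M_s$ uses the finiteness of $G$. Local consequence over a first-order definable class of frames is compact, by the standard translation into first-order logic~\cite{BRV}. So if every (causal) $k$-model validating an infinite $G$ validates $(B,Y)$, the same holds for a finite subset of $G$. Hence Proposition~\ref{prop:sem}, Theorem~\ref{th:modal} and the equivalence of (b) and (c) in Theorem~\ref{th:main} hold for arbitrary sets of pairs.
\end{remark}

\section{Conclusions}

The soundness and completeness of $\SC1$--$\SC4$ follow from two checks of rules and one induction with two cases. The four logics share this argument because their differences are local. Reasoning by cases affects only the left premise of the elimination rule and the number of input worlds. Reuse of outputs affects only the right premise and the set $T$.

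Unlike the proof in~\cite{CR}, ours passes through models, and it obtains the admissibility of cut as a consequence of completeness. It remains effective: the induction in Lemma~\ref{lem:counter} is a proof search in which any eliminable pair may be chosen, and which ends with a derivation or a countermodel. It would be interesting to see whether the same argument works for other monotonic I/O logics, such as those lacking (WO).

\end{document}
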